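\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bB}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\res}{\mathbin{\llcorner}}

\begin{document}

\title[Center manifold and mean values]{The center manifold at points of density one,\\ by the mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Lellis and Spadaro that, near a point of density one of an area-minimizing current, the approximations to Almgren's center manifold are bounded in $C^{3,\alpha}$ and converge to the current. It rests on the mean value inequality for affine functions, which also yields the underlying $\eps$-regularity theorem. Neither the minimal surface system nor Schauder theory is used.
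\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an $m$-dimensional area-minimizing integral current in $\R^{m+n}$. Its regularity at points of density one starts from the theorem below, which goes back to De Giorgi \cite{DG} for $n=1$ and to Almgren \cite{Alm68} and Allard \cite{All} in general. We write $B_r$ and $\bB_r$ for open balls in $\R^m$ and $\R^{m+n}$, and $\omega_m=|B_1|$.

\begin{theorem}\label{t:dg}
For all $\beta,\sigma\in(0,1)$ there is $\eps=\eps(m,n,\beta,\sigma)>0$ such that, if
\begin{equation}\tag{H}\label{H}
\partial T=0\ \text{ in }\bB_1,\qquad \theta(T,0)=1,\qquad \|T\|(\bB_1)\le\omega_m+\eps,
\end{equation}
then, in suitable orthonormal coordinates, $S:=T\res\big(\bB_{1/2}\cap(B_{1/4}\times\R^n)\big)$ is the graph, with multiplicity one, of a function $u\in C^{1,\beta}(B_{1/4},\R^n)$ with
\[
u(0)=0,\qquad Du(0)=0,\qquad [Du]_\beta\le\sigma .
\]
\end{theorem}

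Further derivatives of $u$ are normally obtained by applying Schauder theory to the minimal surface system. Almgren \cite{Alm} remarked that his center manifold offers another route to $C^{3,\alpha}$ regularity, and De Lellis and Spadaro \cite{DS} turned the remark into a direct proof. They approximate $T$ at scale $2^{-k}$ by harmonic graphs over tilted planes, glue these into a function $h_k$, and show that the $h_k$ are bounded in $C^{3,\alpha}$ and converge to $T$. Their proof goes through an $L^1$ estimate for a Lipschitz approximation, followed by three comparisons between the local pieces: under a change of scale, of plane, and of center. De Lellis's notes \cite{DL} follow the same route for Lipschitz graphs, and also give the dependence of the bound on the excess, which we do not track. Comparisons of this kind underlie the multi-sheeted constructions in \cite{DS2,KMW} as well.

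Here we prove the main theorem of \cite{DS}, for the same functions $h_k$, by a shorter argument (Theorem~\ref{t:main}). Suppose that an affine function is bounded by $h$ on the part of $T$ inside a ball, and that the mass ratio of the ball is at most $1+e$. Then the function has the mean value property on $T$ up to an error $Ceh$ (Lemma~\ref{l:mean}). For the height function on a graph of slope $\lambda$, in a ball of radius $r$, we have $h\le\lambda r$ and $e\le C\lambda^2$. Over a well chosen plane $\lambda\le Cr^\beta$, so the graph differs from its own mollification by $Cr^{1+3\beta}$, and the exponent exceeds $3$ when $\beta$ is close to $1$. This one estimate replaces both the $L^1$ estimate and the three comparison lemmas: each local piece is measured against the current itself, in the $C^0$ norm. The same lemma gives a short proof of Theorem~\ref{t:dg}, which we include in the appendix. Thus no result of \cite{DS} is assumed.

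The approximation scheme, and the gain obtained by tilting the plane, are due to Almgren and to De Lellis and Spadaro. The mean value inequality is classical \cite{MS}, and the passage from rates of approximation to H\"older bounds is in the manner of Campanato \cite{Cam}. De Philippis, Gasparetto and Schulze \cite{DGS} have already based a proof of Allard's theorem on the mean value inequality. The first and last steps of our appendix are like theirs, but a direct mollification takes the place of their Harnack inequality and viscosity blow-up. That step is akin to the moment computations of \cite{DKT}.

One difference of purpose should be pointed out. The argument of \cite{DS} relies on the excess decay behind Theorem~\ref{t:dg}, but deliberately makes little use of the graph of $u$, in preparation for higher multiplicity. We use this graph freely and claim nothing about higher multiplicity.

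\section{Preliminaries}

\subsection{Notation}
We follow \cite{Sim} for currents, and assume \eqref{H} throughout. A \emph{kernel} is a radial function $\zeta\in C_c^\infty(B_1)$, and $\int\zeta$ is its integral over $\R^m$. Using the same letter for its profile, we set
\[
\zeta_r(\xi):=r^{-m}\zeta(|\xi|/r)\qquad\text{both for $\xi\in\R^m$ and for $\xi\in\R^{m+n}$.}
\]
Constants denoted by $C_\zeta$ may depend on the kernel.

\subsection{Mean values of affine functions}
Except for a compactness argument in the appendix, minimality enters only through the next lemma.

\begin{lemma}\label{l:mean}
Let $p\in\supp(T)$, $\bB_r(p)\subset\bB_1$ and $\|T\|(\bB_r(p))\le(1+e)\,\omega_mr^m$. If $L:\R^{m+n}\to\R^n$ is affine and $|L|\le h$ on $\supp(T)\cap\bB_r(p)$, then for every kernel $\zeta$
\begin{equation}\label{e:mean}
\left|\int L(\xi)\,\zeta_r(\xi-p)\,d\|T\|(\xi)-L(p)\int\zeta\right|\le C_\zeta\,e\,h .
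\end{equation}
\end{lemma}

\begin{proof}
We may take $p=0$ and $L$ real valued. We first recall the proof of the mean value inequality. Let $a$ be affine and nonnegative on $\supp(T)\cap\bB_r$. Let $\gamma$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ near $[1,\infty)$. For $s\le r$ consider the vector field
\[
\chi(\xi)=a(\xi)\,\gamma(|\xi|/s)\,\xi+\Big(\int_{|\xi|}^\infty t\,\gamma(t/s)\,dt\Big)\nabla a .
\]
In its tangential divergence the terms containing $\nabla a$ cancel. With $\xi^\top$ the tangential part of $\xi$, and $\gamma,\gamma'$ evaluated at $|\xi|/s$, what remains is
\[
\operatorname{div}_T\chi=a\Big(m\gamma+\frac{|\xi^\top|^2}{s|\xi|}\,\gamma'\Big)\ge a\Big(m\gamma+\frac{|\xi|}{s}\,\gamma'\Big).
\]
The first variation of $T$ vanishes, so $I(s):=\int a\,\gamma(|\xi|/s)\,d\|T\|$ satisfies $mI\le sI'$. Letting $\gamma$ increase to the indicator function of $[0,1)$, we find that $s^{-m}\int_{\bB_s}a\,d\|T\|$ is nondecreasing. For $a=1$ this is the monotonicity formula, by which the density is upper semicontinuous and hence at least $1$ on $\supp(T)$. Therefore
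\[
\int_{\bB_s}a\,d\|T\|\ge\omega_ms^m\,a(0)\qquad\text{for }s\le r .
\]
Choosing $a=h+L$ and $a=h-L$, and using monotonicity again, we get
\[
\left|\int_{\bB_s}L\,d\|T\|-\omega_ms^mL(0)\right|\le h\,\big(\|T\|(\bB_s)-\omega_ms^m\big)\le e\,h\,\omega_ms^m .
\]
Since $\zeta_r=-r^{-m}\int_0^1\zeta'(t)\,\mathbf 1_{\bB_{tr}}\,dt$, integration over $s=tr$ gives \eqref{e:mean}.
\end{proof}

\subsection{Two calculus lemmas}
The first is the elementary part of the rotation lemma in \cite{DS}.

\begin{lemma}\label{l:rot}
There is $c_0=c_0(m,n)>0$ such that the following holds. Let $A\in SO(m+n)$, let $\Omega\supset B_{3r}$ be open and convex, and let $w\in C^1(\Omega,\R^n)$ satisfy
\[
|A-\Id|\le c_0,\qquad |Dw|\le c_0,\qquad |w(0)|\le c_0r .
\]
Then $A$ maps the graph of $w$ onto the graph of a function $\tilde w$, as smooth as $w$, whose domain contains $B_{2r}$, and $|D\tilde w|\le1$. If $w\in C^4$ and $|D^2w|+|D^3w|\le N$, then $\|D^4\tilde w\|_{C^0}\le C(m,n,N)\,(1+\|D^4w\|_{C^0})$.
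\end{lemma}

\begin{proof}
Write $A(x,w(x))=(X(x),Z(x))$. Then $|DX-\Id|+|DZ|\le Cc_0$ and $|X(0)|\le Cc_0r$. For small $c_0$, the map $X$ is thus a diffeomorphism of $\Omega$ onto an open set containing $B_{2r}$, and $\tilde w=Z\circ X^{-1}$ has $|D\tilde w|\le 1$. Both $(DX)^{-1}$ and $D\tilde w\circ X=DZ\,(DX)^{-1}$ are smooth functions of $A$ and $Dw$. Differentiating three more times expresses $D^4\tilde w\circ X$ as a linear combination, with bounded coefficients, of the entries of $D^4w$, $D^3w\otimes D^2w$ and $(D^2w)^{\otimes3}$.
\end{proof}

\begin{lemma}\label{l:int}
If $R\subset\R^m$ is a closed cube of side $r$ and $w\in C^4(R,\R^n)$, then
\[
r^\ell\|D^\ell w\|_{C^0}\le C(m,n)\,\big(\|w\|_{C^0}+r^4\|D^4w\|_{C^0}\big)\qquad\text{for }0\le\ell\le4 .
\]
\end{lemma}

\begin{proof}
Scale to $r=1$ and let $P$ be the cubic Taylor polynomial of $w$ at the center of $R$. Then $\|w-P\|_{C^4}\le C\|D^4w\|_{C^0}$. Moreover $\|P\|_{C^4}\le C\|P\|_{C^0}$, because cubic polynomials form a finite-dimensional space.
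\end{proof}

\section{The approximation scheme and the main theorem}

We now recall the construction of \cite{DS}. Its data are positive numbers $M,\eta,\Lambda$, a nonnegative kernel $\varphi$ with $\int\varphi=1$, and a function $\psi\in C_c^\infty(B_\Lambda)$ with $\sum_{i\in\Z^m}\psi(\cdot-i)\equiv1$. Fix any $0<\alpha<\min\{1,2\eta\}$, and then $\beta<1$ such that
\begin{equation}\label{e:beta}
3\beta\ge2+\alpha\qquad\text{and}\qquad 2\beta(1+\eta)\ge2+\alpha .
\end{equation}
Let $u$ and $S$ be given by Theorem~\ref{t:dg}, for a small dimensional constant $\sigma$ fixed below. Outside the appendix, the constants $C$ and $\rho_0\le 1/100$ depend only on $m,n,\alpha,\beta$ and the data.

\subsection{Interpolating functions}
Let $q\in B_{1/16}$, $p=(q,u(q))$ and $0<\rho\le\rho_0$. Choose an oriented $m$-plane $\pi$ of least excess in $\bB_{8\rho}(p)$, that is, one minimizing
\[
\int_{\bB_{8\rho}(p)}|\vec T-\vec\pi|^2\,d\|T\| .
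\]
On the graph of $u$ we have $|\vec T(\xi)-\vec T(p)|\le C\sigma|\xi-p|^\beta$. Using $\vec T(p)$ as a competitor, the triangle inequality in $L^2$ gives $|\vec\pi-\vec T(p)|\le C\sigma\rho^\beta$. Both constants are dimensional.

Introduce coordinates $(y,z)\in\pi\times\pi^\perp$ with origin at $p$. They can be obtained from the original ones by a translation and a rotation $C\sigma$-close to the identity. We fix $\sigma$ so small that Lemma~\ref{l:rot} applies to this rotation and to $u(q+\cdot)-u(q)$, with $r=1/16$. Then $S$ is, in the new coordinates, the graph of a $C^1$ function $v$ whose domain contains $B_{1/8}$. The slope of $v$ is controlled by $|\vec T-\vec\pi|$, so
\begin{equation}\label{e:slope}
v(0)=0,\qquad |Dv(y)|\le\min\big\{1,\,C(\rho+|y|)^\beta\big\}\quad\text{on }B_{1/8}.
\end{equation}
In particular, by the area formula, the cylindrical excess satisfies
\begin{equation}\label{e:excess}
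E:=\frac{\|S\|(B_{8\rho}\times\pi^\perp)}{\omega_m(8\rho)^m}-1\le C\rho^{2\beta}.
\end{equation}
Let $f:B_{6\rho}\to\pi^\perp$ be any function with
\begin{equation}\label{e:f}
\Lip(f)\le M\qquad\text{and}\qquad|\{f\ne v\}|\le M E^{1+\eta}\rho^m,
\end{equation}
and define successively:
\begin{itemize}
\item[($I_1$)] $\hat f=f*\varphi_\rho$ on $B_{5\rho}$;
\item[($I_2$)] $\bar f$, the harmonic function on $B_{4\rho}$ which equals $\hat f$ on $\partial B_{4\rho}$;
\item[($I_3$)] $g:B_{2\rho}(q)\to\R^n$, the function whose graph in the original coordinates is contained in the graph of $\bar f|_{B_{3\rho}}$.
\end{itemize}
We call $g$ a \emph{$(p,\rho)$-interpolation} of $T$.

\begin{remark}\label{r:f}
The Lipschitz approximation used in \cite{DS} satisfies \eqref{e:f} with dimensional constants $M$ and $\eta<1$, so the interpolations of that paper are restrictions of functions $g$ as above. We need no existence theorem for $f$, since \eqref{e:f} always holds for $f=v$, with $M=1$ and any $\eta$.
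\end{remark}

All that we need to know about $g$ is the following.

\begin{propos}\label{p:main}
If $\rho_0$ is small enough, then $g$ is well defined and smooth, and
\[
|g-u|\le C\rho^{3+\alpha}\qquad\text{and}\qquad|D^4g|\le C\rho^{\alpha-1}\qquad\text{on }B_{2\rho}(q).
\]
\end{propos}

\subsection{Approximation scheme}
Fix integers $5<n_0<k_0$ such that
\[
Q:=[-2^{-n_0},2^{-n_0}]^m\subset B_{1/32}\qquad\text{and}\qquad\Lambda2^{-k_0}\le\rho_0 .
\]
For $k\ge k_0$ and $i\in\Z^m$ put $c_i=2^{-k}i$ and $\psi_i(x)=\psi(2^k(x-c_i))$. We keep only the indices for which $\supp(\psi_i)$ meets $Q$; for these, $c_i\in B_{1/16}$. Let $g_i$ be a $(p_i,\Lambda2^{-k})$-interpolation, where $p_i=(c_i,u(c_i))$, and set
\[
h_k:=\sum_i\psi_i\,g_i\qquad\text{on }Q .
\]

\begin{theorem}\label{t:main}
Let $0<\alpha<\min\{1,2\eta\}$. There are constants $\eps,C>0$ and $n_0<k_0$, depending only on $m,n,\alpha$ and the data of the scheme, such that, if $T$ satisfies \eqref{H}, then
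\[
\|h_k\|_{C^{3,\alpha}(Q)}\le C\qquad\text{and}\qquad\|h_k-u\|_{C^3(Q)}\le C\,2^{-k\alpha}\qquad\text{for all }k\ge k_0 .
\]
In particular, the graphs of $h_k$ converge as currents to $T\res\big((Q\times\R^n)\cap\bB_{1/2}\big)$, and this current is the graph of a $C^{3,\alpha}$ function.
\end{theorem}

With the data of \cite{DS} and $\alpha=\eta$, all constants are dimensional and we recover the main theorem of that paper. With $f=v$, every $\alpha<1$ is allowed.

\begin{proof}
We first show that
\begin{equation}\label{e:hk}
\|h_k-u\|_{C^0(Q)}\le C\,2^{-k(3+\alpha)}\qquad\text{and}\qquad\|D^4h_k\|_{C^0(Q)}\le C\,2^{k(1-\alpha)} .
\end{equation}
Let $\rho=\Lambda2^{-k}$, fix $x\in Q$, and let $I$ be the set of indices with $x\in\supp(\psi_i)$. It has at most $C$ elements, and $\sum_{i\in I}\psi_i=1$ near $x$. The first bound is then immediate from Proposition~\ref{p:main}. For $i,j\in I$, the same proposition gives
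\[
|g_i-g_j|\le C\rho^{3+\alpha}\qquad\text{and}\qquad|D^4(g_i-g_j)|\le C\rho^{\alpha-1}\qquad\text{on }B_\rho(x).
\]
By Lemma~\ref{l:int}, $|D^\ell(g_i-g_j)(x)|\le C\rho^{3+\alpha-\ell}$ for $\ell\le4$. Fix $j\in I$ and write $h_k=g_j+\sum_{i\in I}\psi_i(g_i-g_j)$ near $x$. Since $|D^\ell\psi_i|\le C\rho^{-\ell}$, the Leibniz rule gives the second bound.

Next apply Lemma~\ref{l:int} to $h_{k+1}-h_k$ on the cubes of side $2^{-k}$ which tile $Q$. By \eqref{e:hk},
\begin{equation}\label{e:cauchy}
\|h_{k+1}-h_k\|_{C^3(Q)}\le C\,2^{-k\alpha}.
\end{equation}
Thus $h_k$ converges in $C^3(Q)$ at the stated rate, and the limit is $u$ by \eqref{e:hk}. The same lemma and \eqref{e:hk} bound $\|h_{k_0}\|_{C^3(Q)}$, so $\|h_k\|_{C^3(Q)}\le C$ for all $k$.

It remains to bound the H\"older quotient of $D^3h_k$ at points $x,x'\in Q$ with $0<d:=|x-x'|\le2^{-k_0}$. Let $j$ be the largest integer in $[k_0,k]$ with $2^{-j}\ge d$. Either $j=k$ or $2^{-j}<2d$, and in both cases \eqref{e:cauchy} yields $\|h_k-h_j\|_{C^3}\le Cd^\alpha$. Hence
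\[
|D^3h_k(x)-D^3h_k(x')|\le Cd^\alpha+d\,\|D^4h_j\|_{C^0}\le Cd^\alpha+Cd\,2^{j(1-\alpha)}\le Cd^\alpha .
\]
The bound passes to the limit $u$, and convergence in $C^1$ implies convergence of the graphs as currents.
\end{proof}

\section{The cubic estimate}

In this section and the next, $p$, $\rho$, $\pi$ and $v$ are fixed as above. The following lemma is the heart of the proof. It holds at all scales above $\rho$ for the single function $v$, which is why we never have to change the plane.

\begin{lemma}\label{l:cubic}
For every kernel $\zeta$ and every $r$ with $\rho\le r\le1/100$,
\[
\Big|\,v*\zeta_r-v\int\zeta\,\Big|\le C_\zeta\,r^{3+\alpha}\qquad\text{on }B_{5r}.
\]
\end{lemma}

\begin{proof}
Let $\lambda:=\sup_{B_{6r}}|Dv|$, so that $\lambda\le\min\{1,Cr^\beta\}$ by \eqref{e:slope}. Denote by $\xi(y)$ the point with coordinates $(y,v(y))$, and fix $y_0\in B_{5r}$ and $\xi_0=\xi(y_0)$. Since $|p|\le1/8$ and $|\xi_0-p|\le10r$, the ball $\bB_r(\xi_0)$ lies in $\bB_{1/4}$. In this ball, therefore, $T$ is part of the graph of $v$ over $B_r(y_0)$. For $y\in B_r(y_0)$, the area element $J$ of the graph and the distance to $\xi_0$ satisfy
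\begin{equation}\label{e:quad}
1\le J(y)\le1+C\lambda^2,\qquad 0\le|\xi(y)-\xi_0|-|y-y_0|\le\lambda^2r .
\end{equation}
We can thus apply Lemma~\ref{l:mean} at $\xi_0$ to $L(y,z)=z-v(y_0)$, with $h=\lambda r$ and $e=C\lambda^2$:
\[
\left|\int_{B_r(y_0)}\big(v(y)-v(y_0)\big)\,\zeta_r(\xi(y)-\xi_0)\,J(y)\,dy\right|\le C_\zeta\,\lambda^3r .
\]
By \eqref{e:quad}, the weight $\zeta_r(\xi(y)-\xi_0)J(y)$ differs from $\zeta_r(y-y_0)$ by at most $C_\zeta\lambda^2r^{-m}$. As $|v-v(y_0)|\le\lambda r$, replacing one by the other changes the integral by at most $C_\zeta\lambda^3r$. Finally, $\lambda^3r\le Cr^{1+3\beta}\le Cr^{3+\alpha}$ by \eqref{e:beta}.
\end{proof}

\begin{corol}\label{c:moll}
Set $v_r:=v*\varphi_r$. Then
\begin{align}
|v_\rho-v|+\rho^2|\Delta v_\rho|&\le C\rho^{3+\alpha}\qquad\text{on }B_{5\rho},\label{e:v0}\\
\|v_\rho\|_{C^3(B_{3\rho})}+\rho^{1-\alpha}\|D^4v_\rho\|_{C^0(B_{3\rho})}&\le C .\label{e:v4}
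\end{align}
\end{corol}

\begin{proof}
For \eqref{e:v0}, use Lemma~\ref{l:cubic} with $\zeta=\varphi$ and with $\zeta=\Delta\varphi$. The latter is a kernel with integral zero, and $\rho^2\Delta v_\rho=v*(\Delta\varphi)_\rho$.

For \eqref{e:v4}, let $\rho\le r\le1/200$. Convolutions commute, so
\[
v_r-v_{2r}=(v-v_{2r})*\varphi_r-(v-v_r)*\varphi_{2r}\qquad\text{on }B_{3r}.
\]
By Lemma~\ref{l:cubic}, both differences on the right are bounded by $Cr^{3+\alpha}$ on $B_{5r}$. Letting the derivatives fall on the kernels, we obtain $|D^\ell(v_r-v_{2r})|\le Cr^{3+\alpha-\ell}$ on $B_{3r}$ for $\ell\le4$. Choose $N\ge0$ with $1/200<2^N\rho\le1/100$. Since $|v|\le1$ on $B_{1/8}$, the function $v_{2^N\rho}$ is bounded by $C$ in $C^4(B_{3\rho})$. Hence
\[
|D^\ell v_\rho|\le C+C\sum_{j=0}^{N-1}(2^j\rho)^{3+\alpha-\ell}\qquad\text{on }B_{3\rho}.
\]
As $0<\alpha<1$, the right-hand side is at most $C$ for $\ell\le3$ and at most $C\rho^{\alpha-1}$ for $\ell=4$.
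\end{proof}

\section{Proof of Proposition~\ref{p:main}}

We follow the three steps in the definition of $g$.

\subsection{Mollification}
For small $\rho_0$, \eqref{e:excess} and \eqref{e:f} show that $f$ and $v$ agree at some point of $B_{6\rho}$. Both are Lipschitz, so $|f-v|\le C\rho$. Using \eqref{e:excess} and \eqref{e:f} again, and then \eqref{e:beta}, we get on $B_{5\rho}$
\begin{equation}\label{e:hat}
|\hat f-v_\rho|\le C\rho^{-m}\int_{B_{6\rho}}|f-v|\le C\rho^{1+2\beta(1+\eta)}\le C\rho^{3+\alpha}.
\end{equation}

\subsection{Harmonic extension}
By \eqref{e:v0} and \eqref{e:hat}, the function $\bar f-v_\rho$ has Laplacian at most $C\rho^{1+\alpha}$ in $B_{4\rho}$ and boundary values at most $C\rho^{3+\alpha}$. We apply the maximum principle to each of its components, with the barrier $C\rho^{1+\alpha}(17\rho^2-|y|^2)$. This gives $|\bar f-v_\rho|\le C\rho^{3+\alpha}$, and so, by \eqref{e:v0},
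\begin{equation}\label{e:bar0}
|\bar f-v|\le C\rho^{3+\alpha}\qquad\text{on }B_{4\rho}.
\end{equation}
Since $\bar f$ is harmonic and $\varphi$ is radial, $\bar f=\bar f*\varphi_\rho$ on $B_{3\rho}$. There we have $\bar f-v_\rho=(\bar f-v)*\varphi_\rho$, whence $|D^\ell(\bar f-v_\rho)|\le C\rho^{3+\alpha-\ell}$ for $\ell\le 4$. Together with \eqref{e:v4}, this yields
\begin{equation}\label{e:bar4}
\|\bar f\|_{C^3(B_{3\rho})}+\rho^{1-\alpha}\|D^4\bar f\|_{C^0(B_{3\rho})}\le C .
\end{equation}

\subsection{Return to the original coordinates}
By \eqref{e:slope} and \eqref{e:bar0}, $|\bar f|\le C\rho^{1+\beta}$ on $B_{4\rho}$. Therefore $|D\bar f|=|\bar f*D\varphi_\rho|\le C\rho^\beta$ on $B_{3\rho}$. For small $\rho_0$, Lemma~\ref{l:rot} then applies to $\bar f|_{B_{3\rho}}$ with $r=\rho$. It shows that $g$ is well defined and smooth on $B_{2\rho}(q)$ and, in view of \eqref{e:bar4}, that $|D^4g|\le C\rho^{\alpha-1}$.

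Finally, let $x\in B_{2\rho}(q)$. The point $(x,g(x))$ has tilted coordinates $(y,\bar f(y))$ for some $y\in B_{3\rho}$. By \eqref{e:bar0}, it lies within $C\rho^{3+\alpha}$ of the point with tilted coordinates $(y,v(y))$. The latter is of the form $(x',u(x'))$, and $\Lip(u)\le1$, so
\[
|g(x)-u(x)|\le|g(x)-u(x')|+|x'-x|\le C\rho^{3+\alpha}.
\]
This proves Proposition~\ref{p:main}.\qed

\appendix
\section{Proof of Theorem~\ref{t:dg}}

Besides Lemma~\ref{l:mean}, we use three standard facts.
\begin{itemize}
\item[(a)] Area-minimizing integral currents $T_j$, with no boundary and bounded mass in $\bB_1$, subconverge in $\bB_1$ to such a current $T_\infty$, and $\|T_j\|\rightharpoonup\|T_\infty\|$ along the subsequence \cite[27.3, 34.5]{Sim}.
\item[(b)] If such a current has $0$ in its support and mass at most $\omega_m$ in $\bB_1$, it is a flat disk of multiplicity one. This is the equality case of the monotonicity formula \cite[5.3]{All}.
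\item[(c)] An $m$-current without boundary in a ball of $\R^m$ is a constant multiple of that ball \cite[26.27]{Sim}.
\end{itemize}
Below, $\tau>0$ is a small number, and the constants $C$ do not depend on it.

\subsection{Initial flatness}
If $\eps$ is small in terms of $\tau$, there is an orthogonal projection $L_*:\R^{m+n}\to\R^n$ (along some $m$-plane) such that
\begin{gather}
|L_*|\le\tau\quad\text{on }\supp(T)\cap\bB_{3/4},\label{e:height}\\
\|T\|(\bB_r(p))\le(1+\tau)\,\omega_mr^m\quad\text{for }p\in\supp(T)\cap\bB_{5/8},\ r\le1/4 .\label{e:mass}
\end{gather}
Indeed, let $T_j$ satisfy \eqref{H} with $\eps_j\to0$. Recall that $\|T_j\|(\bB_r(p))\ge\omega_mr^m$ whenever $p\in\supp(T_j)$ and $\bB_r(p)\subset\bB_1$. By (a) and (b), a subsequence of $\|T_j\|$ converges to the area measure of a flat disk through $0$. For large $j$, the lower mass bound then gives \eqref{e:height}, and the convergence of the measures gives \eqref{e:mass} with $r=1/4$. Smaller radii follow by monotonicity.

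\subsection{Decay estimate}
Set $\Sigma:=\supp(T)\cap\bB_{1/2}$.

\begin{lemma}\label{l:decay}
Let $p\in\Sigma$ and $r\le1/8$. Let $L:\R^{m+n}\to\R^n$ be linear, with $|L(\xi-p)|\le h$ for $\xi\in\supp(T)\cap\bB_{2r}(p)$. Then there is a linear map $L'$ with $|L'-L|\le Ch/r$ such that, for every $\vartheta\in(0,1/2]$,
\[
|L'(\xi-p)|\le C(\tau+\vartheta^2)\,h\qquad\text{for }\xi\in\supp(T)\cap\bB_{2\vartheta r}(p).
\]
Here $C$ depends only on $m$ and $n$.
\end{lemma}

\begin{proof}
Fix a kernel $\zeta$, constant near $0$, with $\int\zeta=1$. For $\xi\in\bB_r(p)$ put
\[
W(\xi):=\int L(\xi'-p)\,\zeta_r(\xi'-\xi)\,d\|T\|(\xi').
\]
Differentiating the kernel and using \eqref{e:mass}, we get $r|DW|+r^2|D^2W|\le Ch$. On the other hand, Lemma~\ref{l:mean} and \eqref{e:mass} give
\[
|L(\xi-p)-W(\xi)|\le C\tau h\qquad\text{for }\xi\in\supp(T)\cap\bB_r(p),
\]
and in particular $|W(p)|\le C\tau h$. By Taylor's formula for $W$ at $p$, the map $L':=L-DW(p)$ has the required properties.
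\end{proof}

Choose first $\vartheta$ and then $\tau$ so that $C(\tau+\vartheta^2)\le\vartheta^{1+\beta}$. From now on $C$ may depend on $\beta$. For $p\in\Sigma$ we iterate the lemma, starting from $L^{(0)}=L_*$, which is possible by \eqref{e:height}. With $r_k=\vartheta^k/8$, we obtain linear maps $L^{(k)}$ such that
\[
|L^{(k+1)}-L^{(k)}|\le C\tau\vartheta^{k\beta},\qquad
|L^{(k)}(\xi-p)|\le2\tau\vartheta^{k(1+\beta)}\quad\text{on }\supp(T)\cap\bB_{2r_k}(p).
\]
They converge to a map $L_p$ with $|L_p-L^{(k)}|\le C\tau\vartheta^{k\beta}$. Consequently
\begin{equation}\label{e:Lp}
|L_p-L_*|\le C\tau,\qquad|L_p(\xi-p)|\le C\tau\,|\xi-p|^{1+\beta}\qquad\text{for all }p,\xi\in\Sigma .
\end{equation}
For the second bound, choose $k$ with $2r_{k+1}\le|\xi-p|<2r_k$ if $0<|\xi-p|<1/4$, and use \eqref{e:height} if $|\xi-p|\ge1/4$.

\subsection{The support is a graph}
Take coordinates $(x,z)\in\R^m\times\R^n$ in which the kernel of $L_p$ for $p=0$ is $\R^m\times\{0\}$. If $\tau$ is small, the kernel of each $L_p$ is the graph of a linear map $A_p$, with $|A_p|\le C\tau$ and $A_0=0$. By \eqref{e:Lp},
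\begin{equation}\label{e:whitney}
|z'-z-A_p(x'-x)|\le C\tau\,|\xi-p|^{1+\beta}\qquad\text{for }p=(x,z),\ \xi=(x',z')\in\Sigma .
\end{equation}
Since $|\xi-p|\le1$, it follows that $|z'-z|\le C\tau|x'-x|$. So $\Sigma$ lies in the graph of a function $u:\R^m\to\R^n$ with $u(0)=0$ and $\Lip(u)\le C\tau$.

The part of this graph over $B_{3/8}$ lies in $\bB_{7/16}$. Hence the restriction of $T$ to $\bB_{1/2}\cap(B_{3/8}\times\R^n)$ has no boundary in the cylinder $B_{3/8}\times\R^n$, and it is given by an integer multiplicity function on the graph of $u$. Projecting to $B_{3/8}$ and using (c), we see that the multiplicity is constant. It is not zero, because $0\in\supp(T)$.

Thus \eqref{e:whitney} holds for any two points of the graph over $B_{3/8}$. It shows that $u$ is differentiable, with $Du(x)=A_{(x,u(x))}$; in particular $Du(0)=0$. If $x_1,x_2\in B_{1/4}$ and $d=|x_1-x_2|$, it also shows that the first order Taylor polynomials of $u$ at $x_1$ and $x_2$ differ by at most $C\tau d^{1+\beta}$ on $B_{d/4}(x_1)$. Therefore $|Du(x_1)-Du(x_2)|\le C\tau d^\beta$. Since $\theta(T,0)=1$, the multiplicity is $1$ for the appropriate orientation of $\R^m$. Requiring $C\tau\le\sigma$ completes the proof.\qed

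\end{document}
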